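# The Capacity of Online $q$-ary Error-Erasure Channels with Lookahead

Claude

*Autonomous unpublished manuscript*

## Abstract

An online adversary with *lookahead* $\delta$ decides whether to corrupt the $i$th symbol of a length-$n$ codeword after seeing its first $i+\delta n$ symbols. The case $\delta=0$ is the causal channel, whose capacity is known. The case $\delta=1$ is the classical rate-distance problem.

We give an explicit rate $F_\delta$ that is achievable for every $\delta$, every alphabet, and every budget of errors and erasures. It exceeds the Gilbert–Varshamov (GV) bound whenever $\delta<1$. We then prove two converses.

The first holds for all codes. It shows that a small lookahead lowers the capacity by $\Theta(\delta)$. If the binary GV bound is tight, it also shows that $F_\delta$ is the bit-flip capacity for all $\delta$ and all $p\le0.08$.

The second needs no conjecture. For symbol errors and small constant $\delta$, it shows that $F_\delta$ is exactly the capacity of codes whose first $O(\delta n)$ symbols are randomly shifted and which are otherwise arbitrary. This holds even over alphabets where the GV bound is not tight.

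## 1 Introduction

The rate at which one can communicate past a jammer depends on what the jammer sees. If he sees nothing of the codeword, the answer is given by Shannon's theory. If he sees all of it, we face Hamming's packing problem, which is still open. Chen, Jaggi and Langberg [1, 2] solved the *causal* case, in which he sees the past and the present.

This paper studies the range between the causal and the omniscient jammer. Alice sends Bob a word $x\in\mathbb Z_q^n$. The jammer, Calvin, may change $pn$ symbols and erase $p^\star n$ symbols. He acts on $x_i$ after reading up to position $i+\delta n$, as a malicious relay with a buffer could. We write $C_\delta$ for the capacity. Section 2 has the definitions.

### 1.1 Our Results

Put $\theta=1-1/q$ and $D=2p+p^\star$. We assume $0<D<\theta$, since for $D\ge\theta$ even the causal capacity is zero. Let $g(u)=1-H_q(u)$ for $u\le\theta$ and $g(u)=0$ otherwise. The function $g$ is convex and nonincreasing, and $g(D)$ is the GV bound.

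Call $(a,s,d)\in[0,1-\delta]\times[0,\theta]^2$ *feasible* if
$$as\le p\qquad\text{and}\qquad 2as+\delta d+\theta(1-a-\delta)\le D. \tag{1}$$
Call it *strictly feasible* if, in addition, $d>0$ and the second inequality is strict. Define
$$F_\delta=\min_{(a,s,d)\text{ feasible}}\big[\,a\,g(s)+\delta\,g(d)\,\big].$$
Then $F_1=g(D)$, and the theorem of [1] states that $C_0=F_0$.

For $d>0$ and $\sigma\geq0$, consider a family of pairs $(x_i,v_i)$, where $x_i\in\mathbb Z_q^\ell$ and the $v_i$ are real vectors of norm at most 1. The family is *$(d,\sigma)$-separated* if
$$d_H(x_i,x_j)/\ell-\sigma\langle v_i,v_j\rangle\ge d\qquad\text{for all } i\ne j.$$
Let $\alpha_q(d,\sigma)$ be the limit superior of $\frac1\ell\log_q$ of the largest size of such a family. Thus $\alpha_q(d,0)$ is the optimal rate of codes with relative distance $d$. Lemma A.4 shows that the Elias bound and the first MRRW bound hold for every $\sigma$.

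**Theorem 1.1.** *For all $q,p,p^\star$ and $\delta\in(0,1]$,*
$$F_\delta\le C_\delta\le\inf_{(a,s,d)\text{ strictly feasible}}\Big[a\,g(s)+\delta\,\alpha_q\Big(d,\frac{\theta(1-a-\delta)}\delta\Big)\Big].$$

One might hope to beat $F_\delta$ by hashing the message into a code that beats the GV bound. For symbol errors and small $\delta$, this fails as soon as a short initial part of the code is random.

To *$\tau$-dither* a code, choose an independent uniform vector $u_m$ for each message $m$, and add it to the first $\tau n$ symbols of every codeword of $m$. The vectors are public, and the underlying code is arbitrary. Let $C_\delta^\tau$ be the capacity of $\tau$-dithered codes.

**Theorem 1.2.** *Let $p^\star=0$. For every $q$ and $p$ there is $c>0$ such that, for all $\tau\in(0,1]$ and $0<\delta\le c\tau$,*
$$C_\delta^\tau=F_\delta.$$

For unrestricted codes, Theorem 1.1 has the following consequences.

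**Corollary 1.3.** *Fix $q,p,p^\star$.*

1. *For every $\delta<1$ we have $C_\delta>g(D)$.*
2. *There is $c>0$ such that $C_0-\delta\le C_\delta\le C_0-c\delta$ for all small $\delta$.*

**Corollary 1.4.** *Let $q=2$ and $p^\star=0$. Let $p_0\approx0.0804$ and $d_0\approx0.2282$ be the constants of Appendix C.2.*

1. *If the binary GV bound is tight, then $C_\delta=F_\delta$ for all $\delta$ and all $p\le(1-\delta)p_0+\delta d_0/2$.*
2. *For $p_0<p<1/4$ and small $\delta$, we have $0.105\,\delta\le C_0-C_\delta\le0.253\,\delta$.*
3. *For fixed $\delta>0$ and $\eta=1/4-p\to0$,*
$$\frac{8}{\ln2}\cdot\frac{\eta^2}{\delta}\le C_\delta\le O\Big(\frac{\eta^2}\delta\log\frac\delta\eta\Big),$$
*whereas $C_0$ is linear in $\eta$.*

We do not determine $C_\delta$ for unrestricted codes unconditionally. At $\delta=1$ that would settle the rate-distance problem. Whether the dither can be removed from Theorem 1.2 remains open.

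### 1.2 Previous Work

The converses for causal channels come from the babble-and-push attack of Dey, Jaggi, Langberg and Sarwate [3] and the erasure attack of Bassily and Smith [4]. Haviv and Langberg [5] first beat the GV bound at $\delta=0$. The capacity was found in [1, 2] using chunked stochastic codes, which we also use. More general causal channels are studied in [6], and delayed adversaries in [7]. The monograph [8] surveys the area.

Lookahead appears in a remark in [1, 2], which sketches why $C_\delta\to C_0$ as $\delta\to0$. We know of no earlier proof that a small lookahead lowers the capacity, and of no earlier proof that GV can be beaten for all $\delta<1$.

At $\delta=1$, the binary MRRW bounds [9] have recently been improved (see [10]), but a gap to GV remains. For square prime powers $q\ge49$, algebraic-geometry codes beat GV [11].

Several of our tools are borrowed:

- The decoder compares candidates in pairs, in the manner of Csiszár and Narayan [12].
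- The kernel in Claim A.7 is that of the binomial moments of Ashikhmin and Barg [13].
- Lemma A.4 adapts the proof of the MRRW bound by Navon and Samorodnitsky [15].
- Separated families are a variant of vector colorings [16].

Theorem 1.2 is similar in spirit to the result of Barg and McGregor [14] that the random-coding exponent can be exact below the critical rate.

### 1.3 Proof Technique

#### 1.3.1 Converse

The three terms in the second inequality of (1) correspond to three parts of the codeword. On the first $an$ symbols, Calvin makes random errors at rate $s$. He then reads a *window* of $\delta n$ symbols and chooses an alternative codeword within relative distance $d$ there. On the remainder, the two codewords are at relative distance about $\theta$. From the start of the window onward, he steers the output to their midpoint.

The vectors $v_i$ are needed because Alice might correlate the remainders of close pairs negatively.

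For Theorem 1.2 we use a further freedom. Every large set of words has at least the binomial proportion of pairs at *some* relative distance $w$, although we cannot choose $w$. Calvin compensates by moving errors between the window and the dithered block. A concavity argument shows that every possible $w$ serves him at least as well as the distance he would use against a random code.

#### 1.3.2 Achievability

We score a competing codeword by its agreement with the *received* word on a prefix and with the *transmitted* word on the next $\delta n$ positions. Only a bounded number of messages have a score above the rate. They are determined before Alice chooses her later symbols, so they are far from her codeword beyond the window.

Bob accepts a candidate only if it has this property. Two accepted candidates would yield a feasible triple whose value is below $F_\delta$.

### 1.4 Structure

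Section 2 defines the model and the code, and Section 3 outlines the analysis. Appendices A and B prove the converses and achievability. Appendix C proves the corollaries.

## 2 Model

**Channel model.** Let $\ell=\lfloor\delta n\rfloor$. Calvin chooses $y_i\in\mathbb Z_q\cup\{\perp\}$ as a function of $x_1,\dots,x_{\min(n,i+\ell)}$ and his own coins. He makes at most $pn$ errors and at most $p^\star n$ erasures $\perp$. He knows the code. Alice may use private randomness, and shares none with Bob.

The error probability is maximized over messages and strategies, so we may let Calvin know the message. A rate is achievable if this probability can be made to tend to zero. For $C^\tau_\delta$, its expectation over the dither must tend to zero. Both Bob and Calvin know the dither.

**Random code distribution.** Fix a rate $R<F_\delta$ and a small $\epsilon>0$. Let $K=\lceil1/\epsilon\rceil$ and $n_j=\lfloor jn/K\rfloor$. Chunk $j$ consists of the positions in $(n_{j-1},n_j]$. For each chunk $j$, each of $\lceil q^{Rn}\rceil$ messages $m$, and each $r\in[n]$, choose a word $\mathcal C_j(m,r)$ on that chunk, uniformly and independently.

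**Encoder.** Alice draws $r_1,\dots,r_K\in[n]$ uniformly and independently. She sends $\mathcal C_1(m,r_1)\circ\dots\circ\mathcal C_K(m,r_K)$.

**Decoding process.** For a set $S$ of positions, let $d_S$ be the Hamming distance on $S$. Put
$$G_S(x,x')=|S|\,g\big(d_S(x,x')/|S|\big),\qquad G_\emptyset=0.$$
For $0\le j\le K$, let $W_j$ be the last $\min(\ell,n_j)$ positions of $[n_j]$, and let $P_j=[n_j]\setminus W_j$. Let $U_j$ be the set of unerased positions in $P_j$. The *score* of $x'$ against $x$ is
$$\Phi_j(x'\mid x)=G_{U_j}(x',y)+G_{W_j}(x',x).$$

A codeword $x$ of a message $m$ *passes* if both of the following hold.

1. It differs from $y$ in at most $pn$ unerased positions.
2. For every $j$ and every codeword $x'$ of another message,
$$\Phi_j(x'\mid x)\ge(R+\epsilon)n\quad\Longrightarrow\quad d_{(n_j,n]}(x,x')\ge(\theta-\epsilon)(n-n_j).$$

Bob outputs a message that has a passing codeword, if there is one.

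**Adversarial behavior.** Besides the budgets, we use only one restriction on Calvin. Given the message and his coins, the output on $P_j$ is determined by $r_1,\dots,r_j$.

## 3 Code Analysis

**Properties of the code.** With high probability, only boundedly many messages have a high score (Claim B.1). Also, for any two messages, almost every encoding of one is far from all encodings of the other in every chunk (Claim B.2).

**The transmitted codeword passes.** The messages with a high score at index $j$ are fixed before $r_{j+1},\dots,r_K$ are drawn. So the second property has to be applied to only boundedly many messages (Claim B.3).

**No other message passes.** Given two passing codewords, consider the last index at which neither has a high score against the other. Their distance after that index must be paid for from Calvin's budget, which contradicts $R<F_\delta$ (Claim B.4).

## References

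1. Z. Chen, S. Jaggi, M. Langberg. The capacity of online (causal) $q$-ary error-erasure channels. arXiv:1602.00276.
2. Z. Chen, S. Jaggi, M. Langberg. A characterization of the capacity of online (causal) binary channels. arXiv:1412.6376.
3. B. K. Dey, S. Jaggi, M. Langberg, A. D. Sarwate. Upper bounds on the capacity of binary channels with causal adversaries. arXiv:1204.2587.
4. R. Bassily, A. Smith. Causal erasure channels. SODA 2014.
5. I. Haviv, M. Langberg. Beating the Gilbert–Varshamov bound for online channels. arXiv:1101.1045.
6. Y. Zhang, S. Jaggi, M. Langberg, A. D. Sarwate. The capacity of causal adversarial channels. arXiv:2205.06708.
7. B. K. Dey, S. Jaggi, M. Langberg, A. D. Sarwate. Coding against delayed adversaries. ISIT 2010.
8. B. K. Dey, S. Jaggi, M. Langberg, A. D. Sarwate, Y. Zhang. Codes for adversaries: between worst-case and average-case jamming. *Found. Trends Commun. Inf. Theory*, 2024.
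9. R. McEliece, E. Rodemich, H. Rumsey, L. Welch. New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities. *IEEE Trans. Inf. Theory*, 1977.
10. O. Alrabiah, V. Guruswami. Binary code rate bounds via classical–quantum channels. arXiv:2608.09347.
11. M. Tsfasman, S. Vlăduţ, T. Zink. Modular curves, Shimura curves, and Goppa codes, better than Varshamov–Gilbert bound. *Math. Nachr.*, 1982.
12. I. Csiszár, P. Narayan. The capacity of the arbitrarily varying channel revisited: positivity, constraints. *IEEE Trans. Inf. Theory*, 1988.
13. A. Ashikhmin, A. Barg. Binomial moments of the distance distribution: bounds and applications. *IEEE Trans. Inf. Theory*, 1999.
14. A. Barg, A. McGregor. Distance distribution of binary codes and the error probability of decoding. arXiv:cs/0407011.
15. M. Navon, A. Samorodnitsky. Linear programming bounds for codes via a covering argument. *Discrete Comput. Geom.*, 2009.
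16. D. Karger, R. Motwani, M. Sudan. Approximate graph coloring by semidefinite programming. *J. ACM*, 1998.

## Appendix A: Converse

Claims A.1 and A.2 analyze the two phases common to both attacks. Theorem A.3 treats all codes, and Theorem A.9 treats dithered codes. Throughout, $n$ is large.

### A.1 Arbitrary codes

Fix a code with at least $q^{Rn}$ messages. Let $M$ be a uniform message and $X$ its encoding. Put $T=\lfloor an\rfloor$ and $L=n-T-\ell$.

After acting on $T$ symbols, Calvin knows the *view* $V=(M,X_1,\dots,X_{T+\ell})$. Write $x(V)$ for its last $\ell$ symbols, the window. For $i>T+\ell$, let $\rho_i\in\mathbb R^q$ be the law of $X_i$ given $V$. Put
$$v(V)=(\theta L)^{-1/2}\big(\rho_i-\tfrac1q\mathbf 1\big)_{i>T+\ell},$$
with $v=0$ if $L=0$. Then $\|v(V)\|\le1$.

Complete two views independently according to the encoder. The expected distance between the two codewords after position $T$ is
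$$\operatorname{dist}(V,V')=d_H(x(V),x(V'))+\theta L\big(1-\langle v(V),v(V')\rangle\big).$$

**Claim A.1 (push).** *Fix $\gamma>0$. Suppose Calvin makes $e\le pn$ errors and no erasures on the first $T$ symbols, producing $Y$. Using $V$, $Y$ and fresh coins, he then selects a partner view $V'$ or gives up. Let $Q(y,V,V')$ be the resulting sub-probability distribution, with total mass $|Q|$.*

*Suppose that $Q$ is symmetric in $V,V'$ and is supported on pairs with different messages and $2e+\operatorname{dist}(V,V')\le(D-\gamma)n$. Then Calvin can force error probability at least $\gamma|Q|/4$.*

*Proof.* Calvin completes $V'$ to a codeword $X'$ according to the encoder. He acts only at positions after $T$ where $X$ and $X'$ differ. He erases the first $\lfloor p^\star n\rfloor$ of these. At the others he alternates between the symbols of the two codewords, starting with the one whose message is smaller. He stops if continuing would exceed his budget.

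Let $B=\lfloor p^\star n\rfloor+2(\lfloor pn\rfloor-e)$. If there are at most $B$ differing positions, the procedure stays within budget and gives the same output when $X$ and $X'$ are exchanged.

We have $B\le n$ and $\operatorname{dist}(V,V')\le B-\gamma n+3$. By Markov's inequality, there are at most $B$ differing positions with probability at least $\gamma/2$. By the symmetry of $Q$, Bob errs on at least half of this event. ∎

**Claim A.2 (babble).** *Let $Y$ be obtained from a fixed set of $bn+O(1)$ symbols of $X$ by adding a uniform error pattern of weight $sbn+O(1)$, where $s\le\theta$. Any list of at most $N$ messages that depends only on $Y$ contains $M$ with probability at most $Nq^{-(R-bg(s))n+o(n)}$.*

*Proof.* There are $q^{bn+O(1)}$ values of $Y$. Each value of $(M,Y)$ has probability at most $q^{-Rn-bH_q(s)n+o(n)}$. ∎

**Theorem A.3.** *The upper bound of Theorem 1.1 holds.*

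*Proof.* Let $(a,s,d)$ be strictly feasible and put $\sigma=\theta(1-a-\delta)/\delta$. Suppose $R>ag(s)+\delta\alpha_q(d,\sigma)$. Calvin adds a uniform error pattern of weight $e=\lfloor sT\rfloor$ to the first $T$ symbols. Let $\mu_y$ be the law of $V$ given the result $Y=y$.

Call two views *linked* if their messages differ and
$$d_H(x(V),x(V'))/\ell-\sigma\langle v(V),v(V')\rangle<d.$$
Since $\theta L=\sigma\ell+O(1)$, strict feasibility gives a constant $\gamma>0$ such that $2e+\operatorname{dist}(V,V')\le(D-\gamma)n$ for all linked pairs.

For each $y$, consider the symmetric nonnegative matrices that are supported on linked pairs and have row sums at most $\mu_y$. Let $\nu_y$ be one of maximum total mass. Calvin chooses $V'$ with probability $\nu_y(V,V')/\mu_y(V)$. Then $Q=\Pr[Y=y]\,\nu_y(V,V')$ is symmetric.

He gives up only at views whose row sum is less than $\mu_y(V)$. By maximality, no two such views are linked. Choosing one such view for each message that has one gives a $(d,\sigma)$-separated family. So these views involve at most $q^{\delta\alpha_q(d,\sigma)n+o(n)}$ messages. Claim A.2 now gives $|Q|\to1$, and Claim A.1 finishes the proof. ∎

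**Lemma A.4.** *For every $\sigma\ge0$ and $u,r\in(0,\theta)$:*

1. *If $d>2u-u^2/\theta$, then $\alpha_q(d,\sigma)\le g(u)$.*
2. *If $d>\theta-\frac1q\big[(q-2)r+2\sqrt{(q-1)r(1-r)}\big]$, then $\alpha_q(d,\sigma)\le H_q(r)$.*

*Proof.* Take a separated family of size $N$. Suppose $B$ is a positive semidefinite $N\times N$ matrix with nonnegative entries and entry sum $S$. Suppose also that $\sum B_{ij}d_H(x_i,x_j)\le d'\ell S$ for a constant $d'<d$.

Weight the separation inequalities by $B$ and use $\sum B_{ij}\langle v_i,v_j\rangle\ge0$. This gives $d(S-\operatorname{tr}B)-\sigma\operatorname{tr}B\le d'S$, so
$$S/\operatorname{tr}B\le(d+\sigma)/(d-d'). \tag{2}$$

For part 1, some ball of radius $u\ell$ contains $Nq^{-g(u)\ell-o(\ell)}$ members of the family. Let $B$ be 1 on pairs of these members and 0 elsewhere. If a fraction $f$ of them differ from the center at some coordinate, then at most a fraction $2f-f^2/\theta$ of the pairs differ there. By concavity we may take $d'=2u-u^2/\theta$. Then (2) bounds the number of members in the ball by a constant.

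For part 2, let $A$ be the adjacency operator of the Hamming graph on $\mathbb Z_q^\ell$. Let $\phi\ge0$ be the Perron vector of the ball of radius $r\ell$ about 0, extended by zero, and let $\omega$ be its eigenvalue. Then $\phi$ is radial and $A\phi\ge\omega\phi$ pointwise.

On normalized indicators of spheres, $A$ has diagonal entries $(q-2)i$ and off-diagonal entries $\sqrt{(q-1)(i+1)(\ell-i)}$. Testing on the outermost $\lfloor\sqrt\ell\rfloor$ spheres of the ball gives
$$\omega\ge\big[(q-2)r+2\sqrt{(q-1)r(1-r)}-o(1)\big]\ell.$$

Let $f(x)=\sum_\xi\phi(\xi)e^{2\pi\mathrm i\,\xi\cdot x/q}$, which is real, and put $B_{ij}=f(x_i-x_j)^2$. The function $((q-1)\ell-q|x|-\omega)f(x)$ has Fourier coefficients $A\phi-\omega\phi\ge0$. Its product with $f$ is therefore positive definite. Hence the $B$-average of the distance is at most $\theta\ell-\omega/q$, and (2) applies.

The Fourier coefficients of $f^2$ are nonnegative, and the constant one is $\|\phi\|_2^2$. So $B$ is positive semidefinite and $S\ge N^2\|\phi\|_2^2$. Also $\operatorname{tr}B=N\|\phi\|_1^2\le Nq^{H_q(r)\ell}\|\phi\|_2^2$. By (2), $N=O(q^{H_q(r)\ell})$. ∎

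### A.2 Dithered codes

In this subsection $p^\star=0$. For $\lambda>0$ put
$$s_\lambda=\frac{q-1}{q-1+q^\lambda},\qquad c(\lambda)=\min_u\,[g(u)+\lambda u]=1-\log_q\big(1+(q-1)q^{-\lambda}\big).$$
The minimum is attained at $s_\lambda$, where $g'(s_\lambda)=-\lambda$. The function $c$ is bounded and strictly concave, with $c(0)=0$ and $c'(0)=\theta$. So the equation $c(\lambda)=\lambda\theta/2$ has a unique positive root $\lambda_0$, and $s_{\lambda_0}=c'(\lambda_0)<\theta/2$.

**Lemma A.5.** *The minimum defining $F_\delta$ is attained at a triple $(a,s_\lambda,s_{\lambda/2})$ with equality in the second part of (1). Here $a=1-\delta$ if $\lambda>\lambda_0$, and $a=0$ if $\lambda<\lambda_0$. Every triple of this form is a minimizer.*

*Proof.* Use $g(s)\ge c(\lambda)-\lambda s$ and $g(d)\ge c(\lambda/2)-\lambda d/2$. For every $\lambda$, every feasible triple has value at least
$$(1-\delta)\min\{c(\lambda),\lambda\theta/2\}+\delta c(\lambda/2)-\lambda p.$$
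A triple of the stated form attains this bound.

To find one, first lower $\lambda$ from $\infty$ to $\lambda_0$ with $a=1-\delta$. Then lower $a$ to 0, and then lower $\lambda$ to 0. Along this path $2as+\delta d+\theta(1-a-\delta)$ moves continuously from 0 to $\theta$, so at some point it equals $2p$. At that point $as\le p$ holds as well. ∎

Fix this minimizer $(a,s,d)$, and let $0<\tau\le a$. Put $t=1-d/\theta$, and let $h$ be the binary entropy function in base $q$. For $0\le w\le1-t$ define
$$s(w)=s+\frac{\delta(d-w)}{2\tau},\qquad k(w)=t+(1-w)\,h\Big(\frac t{1-w}\Big)-h(t).$$
Thus $s(w)$ is the error rate that Calvin can afford on the dithered block when the window distance is $w$. We will need
$$0<s(w)<\theta\quad\text{and}\quad\delta(1-t)\le4\tau t\,s(w)(1-s(w))\qquad\text{for all }w\in[0,1-t]. \tag{3}$$

**Claim A.6.** *If (3) holds, then for all $w\in[0,1-t]$,*
$$\psi(w):=(a-\tau)g(s)+\tau g(s(w))+\delta k(w)\le F_\delta.$$

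*Proof.* We have $k'(w)=\log_q\frac{1-w-t}{1-w}$. Substituting $1-d-t=d/(q-1)$ gives $k(d)=g(d)$ and $k'(d)=g'(d)$. Since $g'(s)=2g'(d)$, it follows that $\psi(d)=F_\delta$ and $\psi'(d)=0$. Finally, by (3),
$$\psi''(w)\ln q=\frac{\delta^2}{4\tau s(w)(1-s(w))}-\frac{\delta t}{(1-w)(1-w-t)}\le0.\qquad∎$$

Assume (3), and let $R>F_\delta$. Put $\tilde s(w)=s(w)-2\epsilon/\tau$. By Claim A.6 we can choose $\epsilon\in(0,1)$ so small that, for all $w$, we have $\tilde s(w)>0$ and
$$(a-\tau)g(s)+\tau g(\tilde s(w))+\delta k(w)+4\epsilon\le R. \tag{4}$$

Let $\mathcal G$ be the set of multiples of $\epsilon$ in $[0,1-t]$, and let $J$ be the first $\lfloor\tau n\rfloor$ positions. There is one attack for each $w\in\mathcal G$. In it, Calvin adds two independent uniform error patterns:

- one of weight $e_w=\lfloor\tilde s(w)|J|\rfloor$ on $J$, producing $Z$;
- one of weight $e'=\lfloor s(T-|J|)\rfloor$ on $[T]\setminus J$, producing $Y$.

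Views now refer to the undithered codeword, which Calvin recovers by subtracting $u_M$. The law $\mu_y$ of $V$ given $Y=y$ depends on neither $w$ nor the dither.

Let $\pi_w$ be the fraction of words in $\mathbb Z_q^J$ that have weight $e_w$. Put
$$\beta_w=q^{-(\delta k(w)+\epsilon)n},\qquad\zeta=q^{-(R-(a-\tau)g(s)-\epsilon)n}.$$
Since $\pi_w=q^{-\tau g(\tilde s(w))n+o(n)}$, inequality (4) gives
$$\zeta\le\beta_w\pi_w\qquad\text{for all }w\in\mathcal G. \tag{5}$$

Given $y$, call a view *light* if its message has posterior probability at most $\zeta$. At most $1/\zeta$ messages have larger posterior probability. So by Claim A.2, the true view is light with probability $1-o(1)$.

Call two views *$w$-linked* if their messages differ, their windows are at distance less than $(w+\epsilon)\ell$, and $\langle v(V),v(V')\rangle\ge-\epsilon$. By the definition of $s(w)$, such pairs satisfy
$$2(e_w+e')+\operatorname{dist}(V,V')\le(2p-3\epsilon)n+O(1). \tag{6}$$
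Also $e_w+e'\le pn$, since $2as+\delta d\le 2p$.

**Claim A.7.** *Let $U$ be a set of light views with $\mu_y(U)\ge1/4$. For some $w\in\mathcal G$, the $w$-linked pairs in $U$ have $\mu_y\otimes\mu_y$-measure at least $\beta_w$.*

*Proof.* Let $\mathcal K(V,V')$ be the probability that the two windows agree on a uniformly random set of $\lceil t\ell\rceil$ positions. Give each pair in $U$ the weight $\mu_y(V)\mu_y(V')\mathcal K(V,V')$. By Cauchy–Schwarz, applied to each set of positions, the total weight $S$ is at least $q^{-\lceil t\ell\rceil}/16$.

The kernel $\mathcal K$ is positive semidefinite, so the weighted average of $\langle v(V),v(V')\rangle$ is nonnegative. Hence the pairs with inner product at least $-\epsilon$ have weight at least $\epsilon S/2$.

Pairs with the same message have weight at most $\zeta$. By (5) and $k(0)=t$, this is $o(S)$. Pairs at window distance more than $(1-t)\ell$ have weight zero. So for some $w\in\mathcal G$, the $w$-linked pairs at window distance at least $w\ell$ have weight at least $\epsilon S/(4|\mathcal G|)$.

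On these pairs,
$$\mathcal K\le\binom{\ell-\lceil w\ell\rceil}{\lceil t\ell\rceil}\Big/\binom\ell{\lceil t\ell\rceil}\le q^{(k(w)-t)\ell+o(n)}.$$
Their measure is therefore at least $q^{-k(w)\ell-o(n)}\ge\beta_w$. ∎

**Claim A.8.** *Suppose the light views have $\mu_y$-measure at least $1/2$. Then there are symmetric nonnegative matrices $\nu_{y,w}$, supported on $w$-linked pairs of light views, such that*
$$\sum_{V'}\nu_{y,w}(V,V')\le\mu_y(V),\qquad\nu_{y,w}(V,V')\le\frac{\mu_y(V)\mu_y(V')}{\beta_w},\qquad\sum_{w\in\mathcal G}|\nu_{y,w}|\ge\frac14.$$

*Proof.* For each $w$, maximize $|\nu_{y,w}|$ subject to the first two constraints. Let $U$ be the set of light views whose row constraint is strict for every $w$.

If $\mu_y(U)<1/4$, the other light views contribute at least $1/4$ to $\sum_w|\nu_{y,w}|$. Otherwise take $w$ from Claim A.7. By maximality, every $w$-linked pair in $U$ meets the second constraint with equality. Hence $|\nu_{y,w}|\ge1$. ∎

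For all other $y$, put $\nu_{y,w}=0$. These $y$ have total probability $o(1)$.

**Theorem A.9.** *If $\tau\le a$ and (3) holds, then $C^\tau_\delta\le F_\delta$. In particular, the converse part of Theorem 1.2 holds.*

*Proof.* By Claim A.8, we can fix $w$ with $\mathbb E_Y|\nu_{Y,w}|\ge1/(5|\mathcal G|)$. We drop $w$ from the notation.

Given $z$, let $I_V$ indicate that the dithered $J$-part of $V$ is at distance exactly $e_w$ from $z$. Define the *load* of a view as
$$\mathcal L(V)=\frac1{\mu_y(V)}\sum_{V''}\nu_y(V,V'')\,I_{V''}.$$
Having produced $(z,y)$, Calvin chooses $V'$ with probability
$$\frac{\nu_y(V,V')\,I_{V'}}{8\pi\,\mu_y(V)}\cdot\mathbf 1\big[\mathcal L(V)\le8\pi,\ \mathcal L(V')\le8\pi\big].$$
These probabilities sum to at most 1. The probability of $(z,y,V)$ is $\Pr[Y=y]\,\mu_y(V)I_V/(\pi q^{|J|})$. Hence
$$Q(z,y,V,V')=\frac{\Pr[Y=y]\,\nu_y(V,V')\,I_VI_{V'}}{8\pi^2q^{|J|}}\cdot\mathbf 1\big[\mathcal L(V)\le8\pi,\ \mathcal L(V')\le8\pi\big],$$
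which is symmetric in $V,V'$.

Now average over the dither, with $z,y,V,V'$ fixed and $\nu_y(V,V')>0$. The two messages differ, so $I_V=I_{V'}=1$ with probability $\pi^2$. Condition on this event, and split $\mathcal L(V)$ according to the message of $V''$.

- The message of $V$ contributes nothing.
- The message of $V'$ contributes at most $\zeta/\beta\le\pi$, by Claim A.8 and (5).
- The other messages have independent dithers, and together contribute at most $\pi$ in expectation.

By Markov's inequality, $\mathcal L(V)>8\pi$ with conditional probability at most $1/4$. The same holds for $V'$. Summing over $z,y,V,V'$ gives
$$\mathbb E|Q|\ge\frac{\mathbb E_Y|\nu_Y|}{16}\ge\frac1{80|\mathcal G|}.$$
By (6) and Claim A.1 with $\gamma=\epsilon$, the expected error probability is at least $\epsilon/(320|\mathcal G|)$. This proves the first assertion.

It remains to check the hypotheses when $\delta\le c\tau$. We may assume $\delta\le\min(p,\theta/2-p)$. Equality in (1) reads
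$$a(\theta/2-s)=\theta/2-p-\delta(\theta-d)/2.$$
Hence $a\ge\theta/2-p$, and so $\lambda\ge\lambda_0$. Lemma A.5 then gives
$$\min(p/2,\,s_{\lambda_0})\le s<\theta/2,\qquad t\ge1-s_{\lambda_0/2}/\theta>0.$$
Replace $\tau$ by $\min(\tau,\theta/2-p)$, conditioning on the unused part of the dither. Then $\tau\le a$, and (3) holds once $c$ is small enough in terms of $q$ and $p$. ∎

## Appendix B: Achievability

We analyze the code of Section 2. Since $R<F_\delta$, compactness lets us choose $\epsilon>0$ such that no $\delta'\in[\delta-\epsilon,\delta]$ and $(a,s,d)\in[0,1-\delta']\times[0,\theta]^2$ satisfy
$$as\le p,\qquad2as+\delta'd+\theta(1-a-\delta')\le D+3\epsilon,\qquad ag(s)+\delta'g(d)\le R+\epsilon. \tag{7}$$
Otherwise, a limit as $\epsilon\to0$ would be a feasible triple of value at most $R$.

**Claim B.1.** *Let $N_1=\lceil6/\epsilon\rceil$. With probability $1-o(1)$ over the code, the following holds for all $j$ and all words $x,y$. At most $N_1$ messages have a codeword $x'$ with $\Phi_j(x'\mid x)\ge(R+\epsilon)n$.*

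*Proof.* A uniform word on $k$ positions is at distance $e$ from a given word with probability at most $q^{-kg(e/k)}$. The sets $U_j$ and $W_j$ are disjoint. So a uniform $x'$ reaches the threshold with probability at most $(n+1)^2q^{-(R+\epsilon)n}$.

Each message has at most $n^K$ codewords, and different messages are encoded independently. Hence more than $N_1$ messages reach the threshold with probability at most $q^{-\epsilon n(N_1+1)/2}\le q^{-3n}$.

The score depends only on $y|_{P_j}$ and $x|_{W_j}$. A union bound over at most $(K+1)(q+1)^n$ choices completes the proof. ∎

Call $r$ *bad* for $(j,m,m')$ if, for some $r'$, the words $\mathcal C_j(m,r)$ and $\mathcal C_j(m',r')$ are at relative distance less than $\theta-\epsilon$.

**Claim B.2.** *There is a constant $N_2$ such that, with probability $1-o(1)$, every $(j,m,m')$ with $m\ne m'$ has at most $N_2$ bad values.*

*Proof.* Condition on $\mathcal C_j(m',\cdot)$. The values $r$ are then bad independently. By Hoeffding's inequality, each is bad with probability at most $ne^{-2\epsilon^2\lfloor n/K\rfloor}$.

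So more than $N_2$ values are bad with probability at most $(n^2e^{-2\epsilon^2\lfloor n/K\rfloor})^{N_2+1}$. This is at most $q^{-3n}$ for a suitable constant $N_2$, and there are at most $Kq^{2n}$ triples. ∎

Fix a code with both properties.

**Claim B.3.** *For every message and every strategy, the transmitted codeword passes with probability at least $1-K^2N_1N_2/n$.*

*Proof.* Condition 1 always holds. Fix the message $m$, Calvin's coins, an index $j<K$, and $r_1,\dots,r_j$. These determine $y|_{P_j}$ and $x|_{W_j}$. They therefore determine the at most $N_1$ messages that reach the threshold.

Condition 2 can fail at $j$ only if some $r_i$ with $i>j$ is bad for $(i,m,m')$, where $m'\neq m$ is one of these messages. This has probability at most $KN_1N_2/n$. Now sum over $j$. ∎

**Claim B.4.** *For large $n$, codewords $x,x'$ of different messages cannot both pass.*

*Proof.* Suppose both pass. Let $j$ be the largest index at which $\Phi_j(x'\mid x)$ and $\Phi_j(x\mid x')$ are both less than $(R+\epsilon)n$. It exists because $\Phi_0=0$. If $j<K$, condition 2 applies at $j+1$ to one of the two codewords. So in all cases
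$$d_{(n_j,n]}(x,x')\ge\theta(n-n_j)-3\epsilon n.$$

Let $e=\min\{d_{U_j}(x,y),d_{U_j}(x',y)\}$ and $b=d_{W_j}(x,x')$. Every position after $P_j$ at which $x$ and $x'$ differ is either erased or is an error for at least one of them. Adding the two error budgets and the erasure budget gives
$$2e+(|P_j|-|U_j|)+b+\theta(n-n_j)\le(D+3\epsilon)n. \tag{8}$$

Put
$$\delta'=\frac\ell n,\qquad a=\frac{|U_j|}n,\qquad s=\min\Big(\theta,\frac e{|U_j|}\Big),\qquad d=\frac{\min(b,\theta|W_j|)+\theta(\ell-|W_j|)}\ell,$$
with $s=0$ if $U_j$ is empty. Then $a\le1-\delta'$ and $as\le p$. Moreover,
$$n\big[2as+\delta'd+\theta(1-a-\delta')\big]\le2e+b+\theta(|P_j|-|U_j|)+\theta(n-n_j),$$
which is at most $(D+3\epsilon)n$ by (8).

Convexity and $g(\theta)=0$ give $\ell g(d)\le G_{W_j}(x,x')$. So $n[ag(s)+\delta'g(d)]$ is at most the larger of the two scores, which is less than $(R+\epsilon)n$. Thus (7) holds, contrary to the choice of $\epsilon$. ∎

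Claims B.3 and B.4 give $C_\delta\ge F_\delta$, which completes the proof of Theorem 1.1.

The distribution of our code is unchanged by dithering. By averaging, some fixed code has vanishing expected error after it is dithered. Hence $C^\tau_\delta\ge F_\delta$, which completes the proof of Theorem 1.2. ∎

## Appendix C: Discussion of Special Cases

### C.1 The two ends of the range

*Proof of Corollary 1.3.* For a feasible triple, Jensen's inequality and $g(\theta)=0$ give
$$ag(s)+\delta g(d)\ge g\big(as+\delta d+\theta(1-a-\delta)\big)\ge g(D-as)\ge g(D).$$
Equality throughout requires $as=0$. By strict convexity, it also requires each of $s,d,\theta$ that has positive weight to equal $D$. Since $0<D<\theta$, this forces $a=0$ and $\delta=1$. This proves part 1.

For the lower bound in part 2, let $(a,s,d)$ be feasible for $\delta$. Then the pair $(a+\delta,\ as/(a+\delta))$ is feasible for lookahead 0. By convexity its value is at most $ag(s)+\delta$. Hence $F_\delta\ge C_0-\delta$.

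For the upper bound, let $(a_0,s)$ attain $F_0$. By (1), $a_0(\theta-2s)\ge\theta-D>0$. Let $\gamma>0$ be a small constant.

*Case $a_0<1$.* For small $\delta$, the triple $(a_0-\gamma\delta,\ s,\ \theta-2\gamma(\theta-2s))$ is strictly feasible. Lemma A.4(2) with $r=O(\gamma^2)$ gives
$$C_\delta\le C_0-\delta\big[\gamma g(s)-O(\gamma^2\log(1/\gamma))\big].$$
The bracket is positive for small $\gamma$.

*Case $a_0=1$.* Here $s>0$, because $F_0\le1-D/\theta<1$. The triple $(1-\delta-\gamma\delta,\ s,\ 2s-s^2/(2\theta))$ is strictly feasible for small $\gamma$ and $\delta$. Lemma A.4(1) with $u=s$ gives $C_\delta\le C_0-\gamma\delta g(s)$. ∎

### C.2 The binary bit-flip channel

Let $z\approx0.5437$ be the root of $1+z^4=2z$ in $(0,1)$. Then $\lambda_0=-4\log_2z\approx3.5166$. Put
$$p_0=\frac{z^4}{1+z^4},\qquad d_0=\frac{z^2}{1+z^2},\qquad\kappa=\log_2\frac{1+z^2}{2z}\approx0.2528.$$
Lemma A.5 gives
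$$F_\delta=\begin{cases}(1-\delta)g(s)+\delta g(d),&p\le(1-\delta)p_0+\delta d_0/2,\\[2pt]\delta\,g\Big(\dfrac12-\dfrac{1-4p}{2\delta}\Big),&p\ge(1-\delta)/4+\delta d_0/2,\\[6pt]\lambda_0(1/4-p)-\kappa\delta,&\text{in between}.\end{cases}$$
In the first line, $s$ and $d$ solve $(1-\delta)s+\delta d/2=p$ and $\frac s{1-s}=\big(\frac d{1-d}\big)^2$.

*Proof of Corollary 1.4.* In the range of part 1, the minimizer has $a=1-\delta$. Decreasing $d$ slightly makes it strictly feasible, with $\sigma=0$. If $\alpha_2(\cdot,0)=g$, the two bounds of Theorem 1.1 therefore meet.

For part 2, the formula gives $C_0-C_\delta\le\kappa\delta$. For the other direction, take $r=1/40$, $s=p_0$, and $d$ slightly above $1/2-\sqrt{r(1-r)}$. Take $a$ slightly above the value that gives equality in (1). In the limit, Theorem 1.1 and Lemma A.4(2) give
$$C_0-C_\delta\ge\delta\Big[\tfrac{\lambda_0}2\sqrt{r(1-r)}-H_2(r)\Big]>0.105\,\delta.$$

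For part 3, we have $F_\delta=\delta g(1/2-2\eta/\delta)$, and Pinsker's inequality gives $g(1/2-x)\ge2x^2/\ln2$. For the upper bound, use the triple $(0,0,1/2-3\eta/\delta)$ and Lemma A.4(2) with $\sqrt{r(1-r)}=4\eta/\delta$. ∎

In the linear range, (3) holds with $\tau=5\delta$, since $t/(1-t)>1.19$ and $0.057<s(w)<0.104$. For example, when $p=0.1$ and $\delta\le0.15$ we have $5\delta\le a$. Theorem A.9 then gives exactly $C_\delta^{5\delta}=C_0-\kappa\delta$.

### C.3 Large alphabets

For $q=49$ and $\lambda=\lambda_0$, the optimal window distance is $d\approx0.479$, and $g(d)\approx0.346$. Algebraic-geometry codes [11] of that distance have the larger rate $5/6-d\approx0.354$. The upper bound of Theorem 1.1 allows for such codes. Theorem 1.2 shows that, for small $\delta$, a dithered code nevertheless gains nothing from them.
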